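\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newtheorem{example}[thm]{Example}
\newenvironment{ex}{\begin{example}\rm}{\end{example}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\real}{\operatorname{real}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Real solutions to Schubert problems]{Abundance of real solutions\\
to Schubert problems on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a method for constructing real solutions to arbitrary Schubert
problems on the classical flag manifolds. If all but two conditions have
codimension at most $\ell$, then the number of real solutions can be at least
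a positive power, depending only on $\ell$, of the number of complex
solutions. When the complex count is superexponential in the dimension, the
two numbers are logarithmically equivalent. The method also shows that
problems on Grassmannians that combine Schubert conditions with arbitrary rank
conditions on quadrics may have only real solutions.
\end{abstract}

\maketitle

\section*{Introduction}

A Schubert problem asks for the flags that have prescribed positions with
respect to several general flags. The number $d$ of its complex solutions is
computed in cohomology. Fulton~\cite{Fu}, and Fulton and Pragacz~\cite{FP},
asked how many of the solutions can be real when the given flags are real.

Sottile~\cite{So00} showed that all can be real for codimension-1 conditions
on the classical (SL$_n$) flag manifolds. The same holds for arbitrary
conditions on Grassmannians, by Vakil~\cite{Va} and by Mukhin, Tarasov, and
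Varchenko~\cite{MTV}, and on maximal orthogonal Grassmannians, by
Purbhoo~\cite{Pu}. Much less is known for arbitrary conditions on flags.
Topological lower bounds exist for special classes of problems~\cite{FM}. The
general bound of~\cite{So00} counts the chains of odd multiplicity in a poset
attached to the problem, so that one even step removes a chain from the count.
Moreover, its proposed extension to arbitrary conditions rests on a conjecture
about osculating flags which turned out to be false~\cite{RSSS}.

We show that on a classical flag manifold {\it every} chain can be counted.
Together with a second construction, which draws real solutions from the
multiplicities themselves, this gives our main result
(Corollary~\ref{cor:main}). Suppose that all but two conditions of a Schubert
problem on a classical flag manifold $X$ have codimension at most $\ell$. Then
the problem has a transverse instance with at least
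$$
  \max\left\{\,d^{\,1/(1+2\ell\log_2\ell)},\ \ d\,/\,\ell^{\,2\dim X}\right\}
$$
real solutions. The exponent is independent of the flag manifold and of the
number of conditions, and the conditions may have any descents. The second
bound gives logarithmic equivalence of real and complex counts, of the kind
found in~\cite{IKS} for rational plane curves. We do not settle whether all
solutions can always be real.

Section~1 assembles a real instance of a problem from real instances of
problems with three conditions. Section~2 shows that a problem with more than
one solution can have two real solutions. Both apply in every Lie type.
Section~3 proves the main result by an averaging argument, which rests on a
recent theorem of Hodges and Yin~\cite{HY}. In Section~4 we apply the method
to a class of problems on Grassmannians where it makes all solutions real. We
close with what remains open.

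\section{Gluing Real Intersections}

Let $G$ be a connected split semisimple group over $\R$, with opposite real
Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$. Let $P\supset B$ be
parabolic and set $X=G/P$. Write $I$ for the set of minimal representatives of
$W/W_P$, with least element $\hat0$ and greatest element $\hat1$, and $|w|$
for the length of $w$. The Schubert cells
$$
  C_w\ :=\ B^-wP/P\qquad\mbox{and}\qquad D_w\ :=\ BwP/P
$$
have {\it codimension} $|w|$ and {\it dimension} $|w|$, respectively. Each
cell of one kind is a real translate of a cell of the other kind. Let
$\sigma_w$ be the class of $\overline{C_w}$, and write
$\sigma_u\sigma_v=\sum c^w_{uv}\sigma_w$. By Kleiman's theorem~\cite{Kl}, when
$|w|=|u|+|v|$, general translates of $C_u$, $C_v$, and $D_w$ meet
transversally in $c_{uv}^w$ points.

A {\it Schubert problem} is a list $\bw=(w_1,\ldots,w_s)$ in $I$ with
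$\sum|w_i|=\dim X$. Its degree $\deg(\bw)$ is the number of points in
\begin{equation}\label{eq:instance}
  g_1\overline{C_{w_1}}\cap\cdots\cap g_s\overline{C_{w_s}}
\end{equation}
for general $g_i\in G$. Let $\real(\bw)$ be the largest number of real points
in a transverse intersection~(\ref{eq:instance}) with all $g_i\in G(\R)$. A
real point where the cells meet transversally persists under small real
perturbations. Hence, if some real translates of the cells have $m$ such
points, then $\real(\bw)\geq m$, whatever the rest of their intersection may
be.

Following~\cite{So00}, a {\it chain} of $\bw$ is a sequence
$\hat0=u_0,u_1,\ldots,u_s=\hat1$ in which each step has positive
{\it multiplicity} $c^{u_i}_{u_{i-1}w_i}$. Then
\begin{equation}\label{eq:degree}
  \deg(\bw)\ =\ \sum_{\rm chains}\ \prod_{i=1}^s c^{u_i}_{u_{i-1}w_i}\,.
\end{equation}
The first and last steps of a chain have multiplicity 1. Let $\ch(\bw)$ be the
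number of chains and $\mu(\bw)$ the largest multiplicity of a step in a chain.

\begin{rem}\label{rem:lift}
For $w\in I$, the projection $G/B\to G/P$ maps the cell $D_w$ of $G/B$
isomorphically onto $D_w$, and the cell $C_w$ of $G/B$ is open and dense in
the preimage of $C_w$. Thus the numbers $c^w_{uv}$ are the same on both
spaces, and transverse real points of an intersection of translates of
$C_u,\ldots,C_v,D_w$ in $G/B$ project to distinct such points in $G/P$.
\end{rem}

A {\it submanifold} will mean a smooth, locally closed, semialgebraic
submanifold of $X(\R)$ of pure dimension. We regard Schubert cells as
submanifolds by taking real points. If the codimensions of submanifolds
$Y_1,\ldots,Y_k$ sum to $\dim X$, let $r(Y_1,\ldots,Y_k)$ be the number of
points at which they meet transversally. Otherwise, set this number to 0. Fix
a regular dominant cocharacter $\tau$ of $T$.

\begin{lemma}\label{lem:glue}
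Let $Y,Z$ be submanifolds. For all sufficiently small $t>0$,
$$
  r(\tau(t)Y,\,Z)\ \geq\ \sum_{u\in I} r(Y,D_u)\; r(Z,C_u)\,.
$$
\end{lemma}

\noindent{\bf Proof.}
The point $uP$ has a $T$-stable neighborhood which is a vector space
$D_u\oplus C_u$, on which
$\tau(t)(a,b)=(\alpha_ta,\beta_t^{-1}b)$. Here $\alpha_t$ and $\beta_t$ are
diagonal matrices whose diagonal entries are positive powers of $t$. Suppose
that $Y$ meets $D_u$ transversally at $y$ and $Z$ meets $C_u$ transversally at
$z$. Near $y$, the manifold $Y$ is a graph $\{(\varphi(b),b)\}$ with
$\varphi(0)=y$. Near $z$, the manifold $Z$ is a graph $\{(a,\psi(a))\}$ with
$\psi(0)=z$. Consider the equations
$$
  a\ =\ \varphi(\beta_tb)\,,\qquad b\ =\ \psi(\alpha_ta)\,.
$$
At $t=0$ they read $(a,b)=(y,z)$. By the implicit function theorem, they have
a nondegenerate solution $(a_t,b_t)$ near $(y,z)$ when $t$ is small. The point
$p_t:=(\alpha_ta_t,b_t)$ lies in $Z$, and
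$\tau(t)^{-1}p_t=(a_t,\beta_tb_t)$ lies in $Y$. Nondegeneracy says that
$\tau(t)Y$ and $Z$ are transverse at $p_t$. As $t\to0$, we have $p_t\to z$ and
$\tau(t)^{-1}p_t\to y$. Hence distinct triples $(u,y,z)$ give distinct points.
\qed

\begin{thm}\label{thm:glue}
Let $Y_1,\ldots,Y_s$ be submanifolds whose codimensions sum to $\dim X$. For
each $i$, choose any $f_i,h_i,k_i\in G(\R)$, and set
$r_i(u,w):=r(f_iC_u,h_iY_i,k_iD_w)$. Then there exist $g_i\in G(\R)$ with
\begin{equation}\label{eq:glue}
  r(g_1Y_1,\ldots,g_sY_s)\ \geq\
  \sum_{\hat0=u_0,u_1,\ldots,u_s=\hat1}\ \prod_{i=1}^s r_i(u_{i-1},u_i)\,.
\end{equation}
\end{thm}

\noindent{\bf Proof.}
Let $a_0(w)$ be 1 if $w=\hat0$ and 0 otherwise, and define
$a_i(w):=\sum_u a_{i-1}(u)r_i(u,w)$. We show by induction on $i$ that there
are $g_1,\ldots,g_i$ with
$$
  r(g_1Y_1,\ldots,g_iY_i,D_w)\ \geq\ a_i(w)\qquad\mbox{for all }w\in I\,.
$$
This holds for $i=0$, as $D_{\hat0}$ is a point. The case $i=s$, $w=\hat1$ is
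the theorem, as $D_{\hat1}$ is open.

Given $g_1,\ldots,g_{i-1}$, let $Y$ be the submanifold along which
$g_1Y_1,\ldots,g_{i-1}Y_{i-1}$ meet transversally, with $Y=X(\R)$ if $i=1$.
Translating by $f_i^{-1}$, we may assume that $f_i=1$. Let $Z_w$ be the
submanifold along which $h_iY_i$ and $k_iD_w$ meet transversally. Then
$r(Y,D_u)\geq a_{i-1}(u)$ and $r(Z_w,C_u)=r_i(u,w)$. By Lemma~\ref{lem:glue},
a single small $t$ gives $r(\tau(t)Y,Z_w)\geq a_i(w)$ for every $w$.
Translating the whole configuration by $k_i^{-1}$ completes the induction.
\qed

\begin{rem}
This is a variant of Schubert induction~\cite{So00}, with a torus in place of
osculating flags, as was done for codimension-1 conditions in~\cite{So03}.
Lemma~\ref{lem:glue} is a local real form of the familiar degeneration of the
diagonal of $X$ into products of opposite Schubert varieties. Take
$Y_i=C_{w_i}$ and general triples $(f_i,h_i,k_i)$. Then $r_i(u,w)$ has the
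parity of $c^w_{uw_i}$, and we obtain the bound by odd chains of~\cite{So00}
for all Schubert problems. We will do better by using the freedom to choose
these triples independently of each other.
\end{rem}

\section{Pairs of Real Solutions}

\begin{thm}\label{thm:pair}
If a Schubert problem $\bw$ on $G/P$ has $\deg(\bw)\geq2$, then
$\real(\bw)\geq2$. In particular, a problem of degree at most $3$ may have all
of its solutions real.
\end{thm}

We study the variety of pairs of solutions, which Sottile and White~\cite{SW}
used to investigate Galois groups.\medskip

\noindent{\bf Proof.}
By Remark~\ref{rem:lift}, we may assume that $P=B$. A translate of $C_{w_i}$
is then the set of flags in a prescribed relative position to a flag $F_i$.
Let $J$ be the set of all $(E,E',F_1,\ldots,F_s)$ in which $E\neq E'$ and both
$E$ and $E'$ have the prescribed position to each $F_i$. Since
$\deg(\bw)\geq2$, the projection of $J$ to the $F_i$ is dominant. It therefore
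suffices to show that real points are Zariski dense in $J$.

Every $G$-orbit on pairs of flags contains a real pair, and $G(\R)$ is Zariski
dense in $G$. So we may fix a real pair $(E,E')$. The $F_i$ then vary
independently, and we must show that real points are dense in the set $S$ of
flags $F$ having given positions to $E$ and to $E'$.

This follows from Deodhar's decomposition~\cite{De}, which we recall. Choose a
reduced word $s_1\cdots s_l$ for the position of $F$ to $E$. Then $F$ is the
end of a unique sequence $E=E^0,E^1,\ldots,E^l=F$ in which $E^{j-1}$ and $E^j$
are distinct points of a line of type $s_j$. On such a line, the position to
$E'$ is constant away from a single point. Partition $S$ by prescribing the
positions of all the $E^j$ to $E'$. A nonempty part is a tower of smooth
fibrations over $\R$ in which the set of choices for $E^j$ is a point, or the
line with one or two points removed. If $E^{j-1}$ is real, then so are the
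line and these points. By induction on $j$, real points are dense in each part.
\qed

\begin{cor}\label{cor:pair}
If some chain of $\bw$ has $m$ steps of multiplicity greater than $1$, then
$\real(\bw)\geq 2^m$.
\end{cor}

\noindent{\bf Proof.}
Let $u_0,\ldots,u_s$ be this chain, and take $Y_i=C_{w_i}$ in
Theorem~\ref{thm:glue}. At a step of multiplicity 1, a general triple gives
$r_i(u_{i-1},u_i)=1$. At any other step, Theorem~\ref{thm:pair} provides a
triple with $r_i(u_{i-1},u_i)\geq2$.
\qed

\section{The Classical Flag Manifolds}

In this section $G={\rm SL}_n$, and $X$ is any manifold of partial flags in
$\C^n$.

\begin{thm}\label{thm:main}
Let $\bw$ be any Schubert problem on $X$ of positive degree. Then
\begin{enumerate}
\item[(1)] $\real(\bw)\geq\ch(\bw)$;
\item[(2)] $\real(\bw)\geq\deg(\bw)^{1/(1+\log_2\mu(\bw))}$.
\end{enumerate}
\end{thm}

We first record its consequence for conditions of bounded codimension.

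\begin{cor}\label{cor:main}
Let $\ell\geq1$, and suppose that all but at most two of the conditions in
$\bw$ have codimension at most $\ell$. Then
$$
  \real(\bw)\ \geq\ \deg(\bw)^{1/(1+2\ell\log_2\ell)}
  \qquad\mbox{and}\qquad
  \real(\bw)\ \geq\ \frac{\deg(\bw)}{\ell^{\,2\dim X}}\,.
$$
For fixed $\ell$, along any sequence of such problems in which
$\log\deg(\bw)/\dim X$ tends to infinity, the ratio
$\log\real(\bw)/\log\deg(\bw)$ tends to $1$.
\end{cor}

No power bound holds for general translates of arbitrary subvarieties. For
example, a general real line meets the plane curve $x\mapsto[1:x:x^d]$ in $d$
points, at most four of which are real. The corollary depends on the following
estimate, which does not involve $n$.

\begin{lemma}\label{lem:bound}
For all $u,v,w\in I$, we have $c^w_{uv}\leq(|v|!)^2$.
\end{lemma}

\noindent{\bf Proof.}
We work on $G/B$. Let $s_1\cdots s_l$ be a reduced word for $v$. By Monk's
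formula, $\sigma_v$ occurs in $\sigma_{s_1}\cdots\sigma_{s_l}$. Thus
$c^w_{uv}$ is at most the coefficient of $\sigma_w$ in
$\sigma_u\sigma_{s_1}\cdots\sigma_{s_l}$. As Monk's formula is
multiplicity-free, this is at most the number of saturated chains from $u$ to
$w$ in the Bruhat order.

It remains to see that if $x<w$ and $|w|-|x|=j$, then at most $j^2$ elements
$y\leq w$ cover $x$. The Richardson variety
$\overline{C_x}\cap\overline{D_w}$ is irreducible of dimension $j$, so $T$
acts on it through a quotient of dimension at most $j$. For each $y$, it
contains the $T$-stable curve joining $xB$ to $yB$, on which $T$ acts by the
root of the reflection $yx^{-1}$. These roots therefore span a space of
dimension at most $j$. In type A, such a space contains at most
$\binom{j+1}{2}\leq j^2$ positive roots.
\qed\medskip

\noindent{\bf Proof of Corollary~\ref{cor:main}.}
We may assume that $\deg(\bw)>0$. Place the two exceptional conditions first
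and last, where steps have multiplicity 1. By Lemma~\ref{lem:bound}, any other
step has multiplicity at most $\ell^{\,2|w_i|}$. Hence
$\mu(\bw)\leq\ell^{\,2\ell}$, and~(\ref{eq:degree}) gives
$\deg(\bw)\leq\ell^{\,2\dim X}\ch(\bw)$. Now apply Theorem~\ref{thm:main}.
\qed\medskip

To prove Theorem~\ref{thm:main}, we would like one triple of real flags for
which every solvable problem with three conditions has a real solution. Since
the sum in~(\ref{eq:glue}) is linear in each $r_i$, it is enough to have this
on average.

\begin{lemma}\label{lem:average}
There is a finite nonempty list $\Sigma$ of triples $(f,h,k)\in G(\R)^3$ such
that, whenever $c^w_{uv}>0$,
$$
  \frac{1}{|\Sigma|}\sum_{(f,h,k)\in\Sigma} r(fC_u,hC_v,kD_w)\ \geq\ 1\,.
$$
\end{lemma}

We state the result of Hodges and Yin that we need. Let $g$ be a lower
triangular $n\times n$ matrix whose $N=\binom{n+1}{2}$ entries are
indeterminates, and set $K:=\R(g)$. Define three Schubert cells in $G/B$ using
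the standard flag, its translate by $g$, and the opposite flag. When
$c^w_{uv}>0$, the cells that compute this number meet transversally, and their
intersection is the spectrum of a field extension $L$ of $K$ of degree
$c^w_{uv}$. Also $L\otimes_\R\C$ is a field~\cite[Lemma~4.52]{HY}. The Deodhar
parameters $q_1,q_2,\ldots$ of the point of intersection lie in $L$, as they
are rational functions defined over ${\mathbb Q}$.

Hodges and Yin fix a valuation $\nu$ of $\C(g)$, trivial on $\C$, whose values
on the entries of $g$ are linearly independent over ${\mathbb Q}$ and satisfy
the strict Monge inequalities. It does not depend on $u,v,w$. They prove that
the extensions of $\nu$ to $L\otimes_\R\C$ correspond bijectively to their
consistent labels, and that these are distinguished by the valuations of the
$q_j$~\cite[\S1.1, Thm.~1.5, and Cor.~4.53]{HY}. Thus
\begin{equation}\label{eq:HY}
 \mbox{\it an extension of $\nu$ to $L\otimes_\R\C$ is determined by its
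 values on the $q_j$.}
\end{equation}

We also use the Baer--Krull theorem~\cite[\S10.1]{BCR}: a valued field with
residue field $\R$ and value group isomorphic to $\Z^N$ has exactly $2^N$
orderings in which its valuation ring is convex. Call these orderings
{\it compatible}.\medskip

\noindent{\bf Proof of Lemma~\ref{lem:average}.}
By Remark~\ref{rem:lift}, we may assume that $P=B$. The valued field $(K,\nu)$
has residue field $\R$ and value group $\Z^N$. Let ${\mathcal O}$ be the set
of its $2^N$ compatible orderings.

Fix $u,v,w$ with $c^w_{uv}>0$ and an extension $\nu'$ of $\nu$ to
$L\otimes_\R\C$. Complex conjugation preserves $\nu$ and fixes the $q_j$, so
by~(\ref{eq:HY}) it preserves $\nu'$. The residue field of $(L,\nu')$ is
either $\R$ or $\C$. If it were $\C$, then some $x\in L$ would have
$\nu'(x^2+1)>0$. Exactly one of the conjugate elements $x\pm\sqrt{-1}$ would
then have positive valuation, which is impossible. So the residue field is
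$\R$. The value group of $(L,\nu')$ contains $\Z^N$ with finite index, and
hence is isomorphic to $\Z^N$. Therefore $L$ has $2^N$ compatible orderings,
and each restricts to an element of ${\mathcal O}$.

For $o\in{\mathcal O}$, let $m_o(u,v,w)$ be the number of orderings of $L$
that extend $o$. We have shown that
$$
  \sum_{o\in{\mathcal O}} m_o(u,v,w)\ \geq\ 2^N\ =\ |{\mathcal O}|\,.
$$
Now $m_o(u,v,w)$ is also the number of $K$-embeddings of $L$ into the real
closure $K_o$ of $(K,o)$, and these are the $K_o$-points of the intersection.
Consider the assertion that there is an invertible lower triangular matrix for
which, for all $u,v,w$ with $c^w_{uv}>0$, the three cells meet transversally
in at least $m_o(u,v,w)$ points. This is a first-order sentence which holds
over $K_o$. By the Tarski--Seidenberg principle, it holds over $\R$. This
gives one triple of real flags for each $o\in{\mathcal O}$, and these form the
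list $\Sigma$.
\qed\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Take $Y_i=C_{w_i}$ in Theorem~\ref{thm:glue}, and choose the $s$ triples
independently and uniformly from $\Sigma$. By Lemma~\ref{lem:average}, each
chain contributes at least 1 to the mean of the right side
of~(\ref{eq:glue}). Some choice attains or exceeds the mean, which proves (1).

Let $m$ be the largest number of steps of multiplicity greater than 1 in any
chain, and write $\mu=\mu(\bw)$. By~(\ref{eq:degree}), statement (1), and
Corollary~\ref{cor:pair},
$$
  \deg(\bw)\ \leq\ \ch(\bw)\,\mu^m\ =\ \ch(\bw)\,(2^m)^{\log_2\mu}
  \ \leq\ \real(\bw)^{1+\log_2\mu}\,.
$$
This proves (2).
\qed

\begin{rem}
The orderings in ${\mathcal O}$ are the choices of signs for the entries of
$g$. The model for Lemma~\ref{lem:average} is the equation $x^e=\pm t$, which
has one real root on average for every $e$. Counting real roots through the
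signs in binomial limits is a standard technique for sparse polynomial
systems~\cite{St}.
\end{rem}

\begin{ex}
Any permutation $v\in{\mathcal S}_k$ of length $\ell>0$ gives a sequence of
problems as in the last statement of Corollary~\ref{cor:main}. For
$a\geq\ell$, let $X$ be the manifold of flags
$$
  E_a\ \subset\ E_{a+1}\ \subset\ \cdots\ \subset\ E_{a+k}\ \subset\ \C^{2a+k},
$$
which has dimension $a^2+O(a)$. Let the first condition be that
$F_j\subset E_{a+j}$ for $j=1,\ldots,k$, and the last that $E_a$ lie in a
given subspace of dimension $2a$. These two Schubert varieties meet in the
Grassmannian $Gr(a,2a)$. The class of the shifted permutation $1^a\times v$
restricts there to the Stanley symmetric function of $v$~\cite{BJS}, which is
a nonempty sum of Schur functions~\cite{EG}. Multiplication by it can
therefore add to a partition any $\ell$ addable boxes.

Fill the $a\times a$ square one antidiagonal at a time. For an antidiagonal
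with $m$ boxes, use $\lfloor m/\ell\rfloor$ conditions $1^a\times v$, and use
codimension-1 conditions on $E_a$ for the remaining boxes. This antidiagonal
may be filled in at least $m!/\ell^m$ ways. Hence
$\log\deg(\bw)\geq a^2\log a-O(a^2)$, while
$\log\deg(\bw)-\log\real(\bw)=O(a^2)$.
\end{ex}

\section{Grassmannians and Quadrics}

Theorem~\ref{thm:glue} is not limited to Schubert cells. Let $X=Gr(k,n)$. A
nondegenerate quadratic form $Q$ on $\C^n$ defines the {\it rank conditions}
$$
  Y_\rho(Q)\ :=\ \{E\in X\mid Q|_E\mbox{ has rank }\rho\}\,.
$$
When nonempty, these are the orbits of the orthogonal group $O(Q)$, and they
have codimension $\binom{k-\rho+1}{2}$. The case $\rho=k-1$ is tangency to a
quadric, for which reality was proved by Sottile and Theobald~\cite{ST}.

\begin{thm}\label{thm:quadric}
Given any Schubert conditions and rank conditions on $Gr(k,n)$ whose
codimensions sum to $k(n-k)$, there exist real flags and real nondegenerate
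quadratic forms for which the corresponding intersection is transverse, has
the generic number of points, and consists of real points.
\end{thm}

The class of an $O(Q)$-orbit closure in $G/B$ is a sum of Schubert classes
whose coefficients are powers of 2~\cite{Br}. We show that the points they
count can be real for all Schubert cells at once. Let
$Q=x_1^2-x_2^2+x_3^2-\cdots$, and let $B$ be the stabilizer of the standard
flag $F$.

\begin{lemma}\label{lem:quadric}
If a complete flag $E\in D_w$ lies in an $O(Q)$-orbit of codimension at least
$|w|$, then $E$ is real.
\end{lemma}

\noindent{\bf Proof.}
The orbit of a complete flag $E$ is determined by the ranks $\rho(a,b)$ of the
bilinear form of $Q$ on $E_a\times E_b$, and $F$ lies in the open
orbit~\cite{Wy}. Call a real flag {\it balanced} if the restriction of $Q$ to
each of its subspaces has signature 0 or 1. Then $F$ is balanced.

A reduced word for $w$ gives flags $F=E^0,E^1,\ldots,E^{|w|}=E$ in which
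consecutive flags differ in one subspace. The codimensions of the orbits of
consecutive flags differ by at most 1, so the orbit of $E^j$ has codimension
$j$. Thus some rank $\rho(a,b)$ is smaller at $E^j$ than at a general point of
the line through $E^{j-1}$ and $E^j$. We show that if $E^{j-1}$ is real and
balanced, then so is $E^j$.

Suppose that the subspace varying along this line is $E_i$. Choose real
decompositions $E_{i-1}=M\oplus R$ and $E_{i+1}=M\oplus R\oplus\Pi$, where $R$
is the radical of $Q|_{E_{i-1}}$ and $\Pi$ is a plane orthogonal to $M$. Then
$E^j_i=E_{i-1}\oplus\lambda$ for a line $\lambda\subset\Pi_\C$. Let
$\epsilon,\epsilon'\in\{0,1\}$ be the signatures of $Q$ on $E_{i-1}$ and
$E_{i+1}$.

Suppose first that $\Pi\perp R$ and $Q|_\Pi$ is nondegenerate. Then only
$\rho(i,i)$ varies along the line, so $\lambda$ is isotropic. The signature
$\epsilon'-\epsilon$ of $Q|_\Pi$ is even, and hence is 0. Thus $\lambda$ is
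real, and $Q$ has signature $\epsilon$ on $E^j_i$.

In the remaining cases, each rank can drop only at the kernel of a real linear
map on $\Pi$. This is clear for $\rho(i,b)$ with $b\neq i$. For $\rho(i,i)$,
the map is $\Pi\to R^*$ if that is nonzero, and $\Pi\to\Pi^*$ otherwise. So
$\lambda$ is real. If $\lambda$ is isotropic or is not orthogonal to $R$, then
$Q$ has signature $\epsilon$ on $E^j_i$. Otherwise $E_{i+1}$ is the orthogonal
sum of $M$, $\lambda$, and $R\oplus\lambda'$, where
$\lambda'=\lambda^\perp\cap\Pi$. Since we are not in the first case,
$\lambda'$ is isotropic or is not orthogonal to $R$. Then $R\oplus\lambda'$
has signature 0, and $Q$ has signature $\epsilon'$ on $E^j_i$.
\qed\medskip

\noindent{\bf Proof of Theorem~\ref{thm:quadric}.}
Let $Y=Y_\rho(Q)$ and write $[\overline Y]=\sum m_v\sigma_v$. Since $F$ lies
in the open $O(Q)$-orbit, Kleiman's theorem shows that $Y$ meets each $D_v$ of
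complementary dimension transversally in $m_v$ points. Lifting these to the
cell $D_v$ of $G/B$ and applying Lemma~\ref{lem:quadric}, we see that they are
real. Thus $r(Y(\R),D_v)=m_v$.

By~\cite{MTV}, three flags osculating a real rational normal curve at distinct
real points make every Schubert problem on $X$ with three conditions
transverse and real. After a small perturbation, we obtain $f,h,k\in G(\R)$
with $r(fC_u,hC_v,kD_w)=c^w_{uv}$ for all $u,v,w$. Apply Lemma~\ref{lem:glue}
to $Y(\R)$ and the submanifold along which $h^{-1}fC_u$ and $h^{-1}kD_w$ meet
transversally. For small $t$ and all $u,w$, we get
$$
  r(fC_u,\ h\tau(t)Y(\R),\ kD_w)\ \geq\ \sum_v m_v\,c^w_{uv}\,,
$$
and this sum is the coefficient of $\sigma_w$ in $\sigma_u\cdot[\overline Y]$.

Now use Theorem~\ref{thm:glue}, with the triple $(f,h,k)$ for each Schubert
condition and $(f,h\tau(t),k)$ for each rank condition. The right side
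of~(\ref{eq:glue}) is at least the intersection number of the problem. A small
general perturbation preserves these real points and makes the whole
intersection transverse, so there are no other points.
\qed

\section{Can All Solutions Be Real?}

Our results leave open whether $\real(\bw)=\deg(\bw)$ for every Schubert
problem on a classical flag manifold. They are weakest for three conditions of
large codimension, where there is a single chain and the entire degree is the
multiplicity of its middle step. By Theorem~\ref{thm:glue}, any progress on
this case carries over to longer problems, provided that it holds for all
$u,w$ at once, or on average, for each fixed middle condition $v$. A natural
next question is whether the exponent in Corollary~\ref{cor:main} can be made
independent of $\ell$.

\begin{thebibliography}{99}

\bibitem{BJS} S.~Billey, W.~Jockusch, and R.~Stanley, {\it Some combinatorial
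properties of Schubert polynomials}, J. Algebraic Combin. {\bf 2} (1993).

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, {\it Real algebraic
geometry}, Springer, 1998.

\bibitem{Br} M.~Brion, {\it On orbit closures of spherical subgroups in flag
varieties}, Comment. Math. Helv. {\bf 76} (2001).

\bibitem{De} V.~Deodhar, {\it On some geometric aspects of Bruhat orderings,
I}, Invent. Math. {\bf 79} (1985).

\bibitem{EG} P.~Edelman and C.~Greene, {\it Balanced tableaux}, Adv. Math.
{\bf 63} (1987).

\bibitem{FM} L.~Feh\'er and \'A.~Matszangosz, {\it Halving spaces and lower
bounds in real enumerative geometry}, arXiv:2006.11251.

\bibitem{Fu} W.~Fulton, {\it Introduction to intersection theory in algebraic
geometry}, CBMS 54, Amer. Math. Soc., 1984.

\bibitem{FP} W.~Fulton and P.~Pragacz, {\it Schubert varieties and degeneracy
loci}, Lecture Notes in Math. 1689, Springer, 1998.

\bibitem{HY} R.~Hodges and H.~Yin, {\it The weight of three flags},
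arXiv:2612.45309.

\bibitem{IKS} I.~Itenberg, V.~Kharlamov, and E.~Shustin, {\it Logarithmic
equivalence of Welschinger and Gromov--Witten invariants}, Russian Math.
Surveys {\bf 59} (2004).

\bibitem{Kl} S.~Kleiman, {\it The transversality of a general translate},
Compositio Math. {\bf 28} (1974).

\bibitem{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko, {\it Schubert calculus
and representations of the general linear group}, J. Amer. Math. Soc. {\bf 22}
(2009).

\bibitem{Pu} K.~Purbhoo, {\it Reality and transversality for Schubert calculus
in $OG(n,2n+1)$}, Math. Res. Lett. {\bf 17} (2010).

\bibitem{RSSS} J.~Ruffo, Y.~Sivan, E.~Soprunova, and F.~Sottile,
{\it Experimentation and conjectures in the real Schubert calculus for flag
manifolds}, Experiment. Math. {\bf 15} (2006).

\bibitem{So00} F.~Sottile, {\it Some real and unreal enumerative geometry for
flag manifolds}, Michigan Math. J. {\bf 48} (2000).

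\bibitem{So03} F.~Sottile, {\it Elementary transversality in the Schubert
calculus in any characteristic}, Michigan Math. J. {\bf 51} (2003).

\bibitem{ST} F.~Sottile and T.~Theobald, {\it Real $k$-flats tangent to
quadrics in $\R^n$}, Proc. Amer. Math. Soc. {\bf 133} (2005).

\bibitem{SW} F.~Sottile and J.~White, {\it Double transitivity of Galois
groups in Schubert calculus of Grassmannians}, Algebr. Geom. {\bf 2} (2015).

\bibitem{St} B.~Sturmfels, {\it On the number of real roots of a sparse
polynomial system}, Fields Inst. Commun. {\bf 3} (1994).

\bibitem{Va} R.~Vakil, {\it Schubert induction}, Ann. of Math. {\bf 164}
(2006).

\bibitem{Wy} B.~Wyser, {\it $K$-orbit closures on $G/B$ as universal
degeneracy loci for flagged vector bundles with symmetric or skew-symmetric
bilinear form}, Transform. Groups {\bf 18} (2013).

\end{thebibliography}

\end{document}
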